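\documentclass[12pt,reqno]{amsart}
\usepackage[colorlinks]{hyperref}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\HK}{\mathcal H_K}
\newcommand{\D}{\mathbb D}
\newcommand{\TT}{\mathbb T}
\newcommand{\C}{\mathbb C}
\newcommand{\bT}{\mathbf T}
\newcommand{\bs}{\mathbf s}
\newcommand{\bt}{\mathbf t}
\newcommand{\bF}{\mathbf F}
\newcommand{\EK}{E_{K_\sigma}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\re}{\operatorname{Re}}
\allowdisplaybreaks

\title[Similarity of Quotient Modules]{Principal Submodules and the Similarity Classification of Quotient Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A commuting $n$-tuple has a frame vector exactly when it is similar to a quotient module of $H^2(\mathbb D^n)$. Douglas and Foias asked whether similar quotient modules must coincide, and Dan, Guo, and Li recently found a counterexample. We determine the exact complexity of the resulting classification problem. For every $n\geq2$, similarity of quotient modules of $H^2(\mathbb D^n)$ is Borel bireducible with the universal $K_\sigma$ equivalence relation. Thus the growth rate of one numerical sequence is a complete invariant, while no Borel classification by orbits of a Polish group exists. We also show that, for $n\geq4$, the Douglas--Foias problem has a negative answer even for principal submodules with zero-free generators, and that these submodules already carry the full complexity. For unitarily invariant kernels on the ball with monotone coefficient ratios, we obtain a dichotomy: similarity is either equality or universal $K_\sigma$.
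\end{abstract}
\maketitle

\section{Introduction}

Consider a commuting tuple $\bT=(T_1,\dots,T_n)$ on a separable Hilbert space $\mathcal K$, together with positive numbers $\{a_\alpha\}_{\alpha\in\mathbb Z_+^n}$, $a_0=1$. One calls $\xi\in\mathcal K$ a \emph{weighted frame vector} if, for some $0<c\leq C<\infty$,
\[
c\|\eta\|^2\leq\sum_{\alpha}|\langle\eta,a_\alpha\bT^\alpha\xi\rangle|^2\leq C\|\eta\|^2,\qquad\eta\in\mathcal K.
\]
The word ``weighted'' is dropped when all $a_\alpha$ equal $1$. These inequalities are the basic stability requirement of dynamical sampling \cite{ACMT17}. Two such vectors are \emph{similar} if an invertible operator commuting with $\bT$ takes one to the other.

The weights determine a kernel $K(z,w)=\sum a_\alpha^2z^\alpha\overline w^\alpha$ and a Hilbert space $\HK$ with orthonormal basis $\{a_\alpha z^\alpha\}$. We always assume that the coordinate multipliers $M_{z_j}$ are bounded. Their common closed invariant subspaces are the \emph{submodules}, and the submodule $[f]$ generated by one function $f$ is called \emph{principal}. For a submodule $M$, the space $M^\perp\cong\HK/M$ with the compressed multipliers is a \emph{quotient module}. Two tuples, or modules, are \emph{similar} if an invertible operator intertwines them. The tuples with a weighted frame vector are those similar to quotient modules of $\HK$ \cite[Corollary~3.4]{DGL26}; see also \cite{CHP20,BHKLL26}. Classifying these tuples therefore means classifying quotient modules up to similarity.

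Douglas and Foias \cite{DF93} proved that unitarily equivalent quotient modules of $H^2(\D^n)$ are equal, and asked whether similarity suffices. Dan, Guo, and Li \cite{DGL26} showed that it does not when $n\geq2$, although it does for complete Nevanlinna--Pick (CNP) kernels. Their method is to perturb the quotient map by a rank-one operator built from a joint eigenvector whose eigenvalue is not a common zero of the submodule. They obtain the eigenvector from Hedenmalm's Bergman submodules of index two \cite{Hed93}.

Two questions remain. The first is what the classification looks like, now that it is not given by equality. The second is whether rigidity survives for principal submodules, the direct analogues of Beurling's subspaces. The submodule from which \cite{DGL26} starts is not principal, and the available evidence points towards rigidity. If $f$ and $g$ are bounded and $[f]^\perp$ is similar to $[g]^\perp$, then $[f]=[g]$ \cite[Proposition~2.3]{DGL26}. On the bidisc, the work of Luo, Yang, and Zu \cite[Theorem~E(ii) and Lemma~3.3]{LYZ26} implies that $[f]^\perp$ has no joint eigenvector at the origin when $f(0)\neq0$.

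To make the first question precise, recall that an equivalence relation $E$ is \emph{Borel reducible} to $E'$ if there is a Borel map $\theta$ with $x\,E\,y\Leftrightarrow\theta(x)\,E'\,\theta(y)$. They are \emph{Borel bireducible} if each reduces to the other. On the compact space $\Xi=\prod_{i\geq1}\{0,1,\dots,i\}$ put
\[
\bs\;\EK\;\bt\quad\Longleftrightarrow\quad\sup_i|s_i-t_i|<\infty .
\]
Rosendal \cite{Ros05} proved that this relation is \emph{universal $K_\sigma$}: every $\sigma$-compact equivalence relation on a Polish space is Borel reducible to it. By a theorem of Kechris and Louveau \cite{KL97}, it is therefore not Borel reducible to the orbit relation of any Borel action of a Polish group.

Our results are as follows. For every $n\geq2$, similarity of quotient modules of $H^2(\D^n)$ is Borel bireducible with $\EK$ (Theorem~\ref{thm:polydisc}). So there is a complete invariant, namely a sequence of integers modulo bounded perturbations. On the other hand, no Borel assignment of numbers, continuous functions, countable algebraic structures, or unitary equivalence classes of operators can be a complete invariant. For unitarily invariant kernels on the ball with monotone coefficient ratios, we decide exactly when similarity is equality, and show that otherwise it is again bireducible with $\EK$ (Theorem~\ref{thm:ball}).

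For $n\geq4$ we construct zero-free functions $f_t\in H^2(\D^n)$, $t\in\mathbb R$, such that the submodules $[f_t]$ are pairwise distinct and all the quotient modules $[f_t]^\perp$ are similar (Theorem~\ref{thm:principal}). In fact $\EK$ reduces to similarity through principal submodules with zero-free generators (Theorem~\ref{thm:full}). The construction needs four variables, and we make no claim about the principal case for $n=2,3$.

The main work is to produce a holomorphic function $\chi$ and a zero-free $f\in H^2(\D^n)$ with $z_j\chi f\in[f]$ for all $j$, but $\chi f\notin[f]$. We take for $\chi$ an infinite product in two auxiliary variables, whose factors vanish on curves that leave the bidisc through the torus. Evaluation at the origin is moved onto these curves step by step, and the error is kept alternately near two different lines. On one coordinate axis the product is of the type studied by Horowitz \cite{Hor74}, and the process gives a series of point evaluations in the manner of Wolff \cite{Wol21}. The final rank-one perturbation is the idea of \cite{DGL26}. Our use of lacunary series in Section~3 is in the spirit of \cite{Aba95,AB02}, and an analogous complexity theorem for subspaces of certain operator spaces appears in \cite{OR10}.

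Section~2 contains the construction of the principal submodules. Section~3 treats the classification problem, and Section~4 translates the results into statements about frames.

\section{Principal submodules and the Douglas--Foias problem}

We write $H^2=H^2(\D^n)$ and denote by $m$ the normalized Haar measure on any torus. We use freely that $H^1\cap L^2=H^2$ and that submodules of $H^2$ are invariant under $H^\infty$.

We begin with two variables $(x,y)$. Given $\varepsilon=\pm1$, numbers $B\geq2$ and $R\geq1$, and an integer $L\geq8R$, put $q=x-\varepsilon y$, $\omega(\zeta)=B\bigl(1+R(1-\varepsilon\zeta)\bigr)$, and
\begin{equation}\label{eq:h}
h(x,y)=1+x^L\omega(y/x)-y^L\omega(x/y)-x^Ly^L .
\end{equation}
This is a polynomial with $h(0,0)=1$. If $B,R$ are fixed and $L\to\infty$, then $h$ stays bounded on $\overline\D^2$ and tends to $1$ locally uniformly in $\D^2$. Since $\re(1-\varepsilon\zeta)\geq0$ on $\overline\D$,
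\begin{equation}\label{eq:omega}
B\max(1,R|1-\varepsilon\zeta|)\leq|\omega(\zeta)|\leq B(1+R|1-\varepsilon\zeta|),\qquad|\zeta|\leq1.
\end{equation}
We have $h(0,y)=1-\omega(0)y^L$. Its zeros $\eta_1,\dots,\eta_L$ have modulus $\rho=\omega(0)^{-1/L}$. Set
\[
V=\{h=0\}\cap\TT^2,\qquad a=1+x^L\omega(y/x),\qquad\Theta=1-h/a .
\]

\begin{lemma}\label{lem:curve}
The following statements hold.
\begin{itemize}
\item[(i)] For $x\in\TT$, the function $\Theta(x,\cdot)$ is a Blaschke product of degree $L$, and $\bigl||\partial_y\Theta|-L\bigr|\leq4R$ on $\TT$. Hence $h(x,\cdot)$ has $L$ simple zeros $y_j(x)\in\TT$.
\item[(ii)] Define a probability measure $\nu$ on $V$ by
\[
\int u\,d\nu=\int_\TT\frac1L\sum_ju(x,y_j(x))\,dm(x).
\]
If $G$ is holomorphic near $\overline\D^2$ and $p>0$, then
\[
\frac1L\sum_j|G(0,\eta_j)|^p\leq\int|G|^p\,d\nu .
\]
\item[(iii)] The same statements hold with $x$ and $y$ interchanged, and the corresponding measure $\nu'$ satisfies $\|\nu-\nu'\|\leq8/B$.
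\end{itemize}
\end{lemma}

\begin{proof}
For $|x|=1$ and $|y|\leq1$ we have $|a|\geq|\omega(y/x)|/2\geq B/2$ and $|\partial_ya|=BR$. On $\TT^2$ we have $\Theta=x^Ly^L\overline a/a$. Thus $\Theta(x,\cdot)$ is a Blaschke product of degree $L$. Write $x=e^{i\theta_1}$ and $y=e^{i\theta_2}$. Using $x\partial_xa+y\partial_ya=L(a-1)$, we get
\begin{equation}\label{eq:arg}
\partial_{\theta_2}\arg\Theta=L-2\re\frac{y\partial_ya}{a},\qquad
(\partial_{\theta_1}+\partial_{\theta_2})\arg\Theta=2L\re\frac1a .
\end{equation}
The first identity gives (i).

As a polynomial in $y$, $h$ has leading coefficient $-(\omega(0)+x^L)$, which does not vanish on $\overline\D$. So the unordered roots $y_j(x)$ are continuous on $\overline\D$ and locally holomorphic off a finite set. The function $\max_j|y_j(x)|$ is subharmonic, and hence at most $1$. The function $\sum_j|G(x,y_j(x))|^p$ is subharmonic as well, which proves (ii).

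Interchanging $x$ and $y$ replaces $\omega$ by $-\omega$, and this does not affect the argument. On the curve $V$ we have $\nu=|d\theta_1|/2\pi L$ and $\nu'=|d\theta_2|/2\pi L$. By \eqref{eq:arg}, $|d\theta_2/d\theta_1-1|\leq8/B$ there.
\end{proof}

Consecutive points $y_j(x)$ are at angular distance $2\pi/(L+O(R))$. In particular, $\nu\to m$ weak-$*$ whenever $R/L\to0$.

Call a pair $(\chi,\ell)$ \emph{admissible} if $\chi$ is a finite, possibly empty, product of polynomials of the form \eqref{eq:h}, and $\ell$ is a linear combination of evaluations at points $(0,\lambda)$ with $\lambda=0$ or $\chi(0,\lambda)=0$. All such $\lambda$ lie in $\D$. For a continuous function $\Phi\geq1$ on $\TT^2$, let
\[
\|\ell\|_\Phi=\sup\{|\ell(F)|:F\in\C[x,y],\ |F|\leq\Phi\text{ on }\TT^2\}.
\]
Given a new polynomial $h$, division with remainder in the variable $y$ writes each $F\in\C[x,y]$ as
\begin{equation}\label{eq:div}
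F=hG+F^\flat,\qquad\deg_yF^\flat<L,
\end{equation}
where $G$ and $F^\flat$ are holomorphic near $\overline\D^2$. Define $\ell^\flat(F)=\ell(F^\flat)$. The polynomial $F^\flat(0,\cdot)$ interpolates $F(0,\cdot)$ at the points $\eta_j$, so $\ell^\flat$ is a linear combination of evaluations at the points $(0,\eta_j)$. Hence $(\chi h,\ell-\ell^\flat)$ is again admissible.

The next lemma places $\ell^\flat$ on the curve $V$ at almost no cost.

\begin{lemma}\label{lem:sweep}
Let $(\chi,\ell)$ be admissible and $\|\ell\|_\Phi<\delta$. If $B$ is large enough, then for every $R\geq1$ and all sufficiently large $L$ there is a measure $\sigma$ on $V$ that represents $\ell^\flat$ and satisfies $\int\Phi\,d|\sigma|\leq\delta$.
\end{lemma}

\begin{proof}
By the Hahn--Banach theorem it suffices to show that $|\ell^\flat(F)|\leq\delta$ whenever $|F|\leq\Phi$ on $V$. Suppose that this fails. Then there are parameters with $B_i\to\infty$, $R_i/L_i\to0$, and $\rho_i\to1$, and polynomials $F_i$ with $|F_i|\leq\Phi$ on $V_i$ and $|\ell(F_i^\flat)|>\delta$. Since $\nu_i\to m$, we may assume that $F_i\nu_i\to F_\infty m$ weak-$*$, where $|F_\infty|\leq\Phi$. By Lemma~\ref{lem:curve}(iii), $F_i\nu_i'$ has the same limit.

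By Lemma~\ref{lem:curve}(ii), the Hermitian form
\[
(F,G)\longmapsto\int F\overline G\,d\nu-\frac1L\sum_jF(0,\eta_j)\overline{G(0,\eta_j)}
\]
is positive semidefinite on polynomials. The Cauchy--Schwarz inequality with $G=y^b$, $b\geq0$, gives
\begin{equation}\label{eq:CS}
\Bigl|\int F\overline y^{\,b}\,d\nu-\frac1L\sum_jF(0,\eta_j)\overline\eta_j^{\,b}\Bigr|\leq\|F\|_{L^2(\nu)}(1-\rho^{2b})^{1/2}.
\end{equation}
Apply this to $F_i$ multiplied by a monomial divisible by $x$, so that the sum vanishes. We obtain $\int F_\infty x^ky^l\,dm=0$ for $k\geq1$ and $l\in\mathbb Z$. The same argument with $\nu_i'$ gives this for $l\geq1$ and $k\in\mathbb Z$. Thus $F_\infty\in H^\infty(\D^2)$. Its Fej\'er means are bounded by $(1+o(1))\Phi$, so $|\ell(F_\infty)|\leq\|\ell\|_\Phi<\delta$.

For $b<L$, the average in \eqref{eq:CS} is $\rho^{2b}$ times the $b$th Taylor coefficient of $F^\flat(0,\cdot)$. Hence the $b$th coefficient of $F_i^\flat(0,\cdot)$ converges to that of $F_\infty(0,\cdot)$. By Lemma~\ref{lem:curve}(ii) it is bounded by $\|\Phi\|_\infty\rho_i^{-b}$. So $F_i^\flat(0,\cdot)\to F_\infty(0,\cdot)$ locally uniformly in $\D$. Then $\ell(F_i^\flat)\to\ell(F_\infty)$, a contradiction.
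\end{proof}

The remainder $\ell-\ell^\flat$ is small even against a weight that is very large away from the zeros of $q\chi h$. This is the purpose of the parameter $R$.

\begin{lemma}\label{lem:error}
Let $(\chi,\ell)$ be admissible, let $\Phi\geq1$ be continuous, and let $\delta>0$. If first $B$, then $R$, and then $L$ are taken sufficiently large, then
\[
\|\ell-\ell^\flat\|_{\Phi'}<\delta,\qquad\text{where}\quad\Phi'=\Phi+|q|^2\exp(|\chi h|^2).
\]
\end{lemma}

\begin{proof}
Below, $C$ denotes constants that depend only on $\chi,\ell,\Phi$. Put $r=R^{-1}B^{-3/2}$ and $Z=\{q\chi=0\}\cap\TT^2$. Fix $(x,y)\in Z$, and let $I=\{y'\in\TT:|y'-y|\leq r\}$.

We first show that $\Phi'\leq C$ on $\{x\}\times I$. If $\chi(x,y)=0$, then $|\chi|\leq Cr$ and $|h|\leq8BR$ there, so $|\chi h|\leq1$ for large $B$. If $q(x,y)=0$, then $|q|\leq1/R$ and, by \eqref{eq:omega}, $|h|\leq5B$ there. So $|q|^2\exp(|\chi h|^2)\leq1$ once $R$ is large in terms of $B$. Clearly also $\Phi'\leq C$ on $V$.

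Let $F$ be a polynomial with $|F|\leq\Phi'$ on $\TT^2$, and divide as in \eqref{eq:div}. For our fixed $x$, the function $F^\flat/a$ belongs to the model space $H^2(\D)\ominus\Theta H^2(\D)=\{p/a:\deg p<L\}$. Clark's formula \cite{Cla72} for the norm in this space reads
\[
\int_\TT\Bigl|\frac{F^\flat}{a}\Bigr|^2dm=\sum_j\frac{|F(x,y_j)|^2}{|a(x,y_j)|^2\,|\partial_y\Theta(x,y_j)|}.
\]
For large $L$, comparison with a Riemann sum and \eqref{eq:omega} bound the right side by $C\int_\TT|\omega|^{-2}dm\leq C/(B^2R)$, uniformly in $x$. Writing $\langle\cdot\rangle_I$ for the average over $I$, we conclude that
\[
\Bigl\langle\Bigl|\frac{F-F^\flat}{a}\Bigr|^2\Bigr\rangle_I\leq\frac C{B^2}+\frac{C}{rB^2R}\leq CB^{-1/2}.
\]
If $L\geq1/r$, Lemma~\ref{lem:curve}(i) gives $\langle|1-\Theta|^{-2/3}\rangle_I\leq C$. Since $G=(F-F^\flat)/\bigl(a(1-\Theta)\bigr)$, H\"older's inequality yields
\begin{equation}\label{eq:local}
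\bigl\langle|G(x,\cdot)|^{1/2}\bigr\rangle_I\leq CB^{-1/8}\qquad\text{for every }(x,y)\in Z.
\end{equation}

Now let $(0,\lambda)$ be one of the points occurring in $\ell$. There is a finite positive measure $\mu$ on $Z$, independent of $B,R,L$, such that $|U(0,\lambda)|^{1/2}\leq\int|U|^{1/2}d\mu$ for all $U$ holomorphic near $\overline\D^2$. For $\lambda=0$, take the Haar measure of the circle $\{q=0\}\cap\TT^2$. Otherwise apply Lemma~\ref{lem:curve}(ii) to a factor of $\chi$ that vanishes at $(0,\lambda)$.

Let $\tau_t$ be the automorphism of $\D$ with $\tau_t(\lambda)=\lambda$ and $\tau_t'(\lambda)=e^{it}$. For $y\in\TT$, the point $\tau_t(y)$ moves along $\TT$ with speed between $1/c$ and $c$, where $c$ depends only on $\lambda$. Take $U(x,y)=G(x,\tau_t(y))$ and average over $|t|\leq r/c$. By \eqref{eq:local}, $|G(0,\lambda)|\leq CB^{-1/4}$. Finally, $|h(0,\lambda)|\leq2$ for large $L$, so
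\[
|(\ell-\ell^\flat)(F)|=|\ell(hG)|\leq CB^{-1/4}.\qedhere
\]
\end{proof}

We now iterate the two lemmas inside the polydisc. Let $\mathcal E$ be the algebra of entire functions of exponential type in one variable.

\begin{proposition}\label{prop:main}
Let $n\geq4$. There exist a holomorphic function $\chi$ on $\D^n$ with $\chi(0)=1$, a zero-free function $f\in H^2$, and $\gamma,D\in L^1(\TT^n)$ with $1+|\gamma|\leq|f|^2\leq D$, such that the following hold for all $\Psi\in\mathcal E$.
\begin{itemize}
\item[(i)] $\Psi(\chi)\in H^2$ and $|f\Psi(\chi)|^2\leq C_\Psi D$.
\item[(ii)] $\int p\,\Psi(\chi)\gamma\,dm=p(0)\Psi(0)$ for every polynomial $p$.
\end{itemize}
Moreover, let $g=uf\Psi_0(\chi)$, where $u\in H^2\cap L^2(D\,dm)$ and $\Psi_0\in\mathcal E$. Then $g\in H^2$, and
\begin{itemize}
\item[(iii)] $\beta\,\Psi(\chi)g\in[g]$ for every $\beta\in H^\infty$ with $\beta(0)=0$;
\item[(iv)] $\Psi(\chi)g\in[g]$ if $\Psi(0)=\Psi(1)$.
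\end{itemize}
\end{proposition}

\begin{proof}
Embed $\overline\D^2$ in $\overline\D^n$ by $(x,y)\mapsto(x,x,y,\dots,y)$, and extend functions of $(x,y)$ by the substitution
\[
x=\frac{z_1+z_2}2,\qquad y=\frac{z_3+\dots+z_n}{n-2}.
\]
Because $n\geq4$, we have $(x,y)\in\D^2$ for almost every $z\in\TT^n$. Consequently $h\to1$ boundedly and almost everywhere on $\TT^n$ as $L\to\infty$. The linear forms $z_i-z_j$ $(i\leq2<j)$ and $z_1+z_3$ span all linear forms, and each restricts to $x-y$ or $x+y$ on the embedded bidisc. Let $q_1,q_2,\dots$ list each of them infinitely often.

Start with $\chi_0=\Phi_0=\gamma_0=1$, and let $\ell_0$ be evaluation at the origin. We shall choose polynomials $h_k$ of the form \eqref{eq:h}, with the sign $\varepsilon$ determined by $q_k$, and put
\[
\chi_k=\chi_{k-1}h_k,\qquad\ell_k=\ell_{k-1}-\ell_{k-1}^\flat,\qquad\Phi_k=\Phi_{k-1}+|q_k|^2\exp(|\chi_k|^2).
\]
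We shall also choose $\gamma_k\in C(\TT^n)$. Writing $C_l=\max_{j\leq l}\|\chi_j\|_\infty$, we require that $\|\ell_k\|_{\Phi_k}<2^{1-k}$, that $\gamma_km$ represent $\ell_{k-1}-\ell_k$ on $H^2$ for $k\geq1$, and that
\begin{equation}\label{eq:ind}
\int_{\TT^n}\Phi_l\exp\Bigl(C_l^2\max_{l\leq j\leq k}|\chi_j|^2\Bigr)|\gamma_l|\,dm<2^{5-l},\qquad0\leq l\leq k .
\end{equation}
These conditions hold for $k=0$.

At step $k$, Lemmas~\ref{lem:sweep} and \ref{lem:error} provide $B$ and $R$ with the following property. For all large $L$ we have $\|\ell_k\|_{\Phi_k}<2^{1-k}$, and $\ell_{k-1}-\ell_k$ is represented by a measure $\sigma$ on the embedded curve $V$ with $\int\Phi_{k-1}\,d|\sigma|\leq2^{2-k}$. By dominated convergence, \eqref{eq:ind} holds for all $l<k$ if $L$ is large. Fix such an $L$, so large that also $|\chi_k-\chi_{k-1}|\leq2^{-k}$ for $|x|,|y|\leq1-1/k$.

On $V$ we have $\chi_k=0$ and $\Phi_k\leq5\Phi_{k-1}$. Hence
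\[
\int\Phi_k\exp(C_k^2|\chi_k|^2)\,d|\sigma|<2^{5-k}.
\]
Being a finite combination of interior evaluations, $\ell_{k-1}-\ell_k$ is also represented by a continuous density $\kappa$. With $P_r$ the Poisson kernel of $\D^n$, set
\[
\gamma_k=P_r*\sigma+\kappa-P_r*\kappa .
\]
Since $\sigma-\kappa m$ annihilates the polynomials, $\gamma_km$ represents $\ell_{k-1}-\ell_k$. For $r$ close to $1$, \eqref{eq:ind} holds for $l=k$. This completes the induction.

The functions $\chi_k$ converge, locally uniformly in $\D^n$ and almost everywhere on $\TT^n$, to a function $\chi$ with $\chi(0)=1$. Put $\chi_l^*=\sup_{j\geq l}|\chi_j|$ and
\[
\gamma=\sum_{l\geq1}\gamma_l,\qquad W=\sum_{l\geq0}|\gamma_l|,\qquad D=\sum_{l\geq0}\Phi_l\exp\bigl((C_l\chi_l^*)^2\bigr)|\gamma_l| .
\]
Then $1+|\gamma|\leq W\leq D$, and $D\in L^1$ by \eqref{eq:ind}. For every $A>0$ there is $C_A$ such that
\begin{equation}\label{eq:dom}
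\bigl(1+|q_k|^2e^{A|\chi_k|}+|\chi_k\chi|^2\bigr)e^{A|\chi|}\,W\leq C_AD,\qquad k\geq1 .
\end{equation}
To see this, compare the coefficients of $|\gamma_l|$. We always have $|\chi|\leq\chi_l^*$. If $k\geq l$, then $|\chi_k|\leq\chi_l^*$. If $k<l$, then $|q_k|^2e^{A|\chi_k|}\leq e^{A^2/4}\Phi_l$ and $|\chi_k\chi|\leq C_l\chi_l^*$.

By \cite[Theorem~2.4.2]{Rud69}, every positive, integrable, lower semicontinuous function $v$ on $\TT^n$ admits a positive singular measure $\mu$ such that the Poisson integral $P[v-\mu]$ is the real part of a holomorphic function. Apply this to $v=1+\frac12\log W$ and exponentiate. After dividing by $e$, we obtain a zero-free holomorphic function $f$ with $|f|^2\leq\exp P[\log W]\leq P[W]$. So $f\in H^2$. Since $P[\mu]$ has radial limit zero almost everywhere, $|f|^2=W$ on $\TT^n$.

By \eqref{eq:ind} with $l=0$, $\Psi(\chi_k)\to\Psi(\chi)$ in $L^2$. Together with \eqref{eq:dom}, this proves (i) and shows that $g\in H^2$.

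The functional $\ell_{k-1}-\ell_k$ involves only points at which $\chi$ vanishes. Therefore
\[
\int p\,\Psi(\chi)\gamma_k\,dm=\Psi(0)\bigl(\ell_{k-1}(p)-\ell_k(p)\bigr).
\]
We may sum over $k$ by \eqref{eq:dom}, and $\ell_k(p)\to0$. This gives (ii).

The functions $q_k\Psi(\chi_k)g$ belong to $[g]$, and by \eqref{eq:dom} their squared moduli are at most $C|u|^2D$. Letting $k\to\infty$ with $q_k$ fixed, we find that $q_k\Psi(\chi)g\in[g]$ for all $k$. Thus (iii) holds for polynomials $\beta$, and the general case follows by taking Fej\'er means.

For (iv), write $\Psi(s)=\Psi(0)+(1-s)s\Psi_1(s)$ with $\Psi_1\in\mathcal E$. By (iii), $(1-\chi_k)\chi\Psi_1(\chi)g\in[g]$, and \eqref{eq:dom} again allows us to let $k\to\infty$.
\end{proof}

From now on we write $f_t=fe^{t\chi}$ for $t\in\mathbb R$.

\begin{theorem}\label{thm:principal}
Let $n\geq4$. The zero-free functions $f_t\in H^2(\D^n)$ generate pairwise distinct principal submodules, and all the quotient modules $[f_t]^\perp$ are similar. Each $[f_t]^\perp$ has a joint eigenvector with eigenvalue $0$.
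\end{theorem}

\begin{proof}
Since $|\gamma/f|\leq|f|$, the functional
\[
F\longmapsto F(0)-e^tf(0)\int F\,\frac\gamma f\,dm
\]
is bounded on $H^2$. By Proposition~\ref{prop:main}(ii), it vanishes on $[f_t]$ and takes the value $f(0)(e^s-e^t)$ at $f_s$. So $f_s\notin[f_t]$ for $s\neq t$. On the other hand, $z_jf_s\in[f_t]$ for all $j$ by Proposition~\ref{prop:main}(iii). This proves the first and last assertions.

Define an operator on $H^2$ by
\begin{equation}\label{eq:X}
X_{s,t}F=F+\frac{F(0)}{f_t(0)}(f_s-f_t).
\end{equation}
It fixes the functions that vanish at $0$ and sends $f_t$ to $f_s$. Hence it is invertible, with inverse $X_{t,s}$. For every polynomial $p$,
\[
X_{s,t}(pf_t)=p(0)f_s+(p-p(0))f_t\in[f_s],
\]
so by symmetry $X_{s,t}[f_t]=[f_s]$. The range of $X_{s,t}M_{z_j}-M_{z_j}X_{s,t}$ is spanned by $z_j(f_s-f_t)\in[f_s]$. Thus $X_{s,t}$ induces a module isomorphism of $H^2/[f_t]$ onto $H^2/[f_s]$.
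\end{proof}

\section{Classification of quotient modules up to similarity}

Identify each quotient module $Q$ of $\HK$ with its projection $P_Q$. With the strong operator topology, the quotient modules form a Polish space. Two of them are similar exactly when an invertible operator between them intertwines the restrictions of the operators $M_{z_j}^*$.

We first bound the complexity from above.

\begin{proposition}\label{prop:upper}
Suppose that there are finite sets of polynomials $\mathcal P_l$, $l\geq1$, such that the operators $\Delta_l=\sum_{p\in\mathcal P_l}M_pM_p^*$ tend weakly to $0$, and each satisfies $\Delta_l\geq I$ modulo compact operators. Then similarity of quotient modules of $\HK$ is Borel reducible to $\EK$.
\end{proposition}

\begin{proof}
Let $\mathcal G$ be the closure of the set of all $P_Q$ in the weak operator topology. It is compact and metrizable. For $G\in\mathcal G$ put $Q(G)=\ker(I-G)$. If $P_{Q_k}\to G$ weakly, then $\|g-P_{Q_k}g\|^2\to\langle(I-G)g,g\rangle$. So $Q(G)$ consists of the norm limits of sequences $g_k\in Q_k$, and it is a quotient module.

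For $c\in\mathbb N$, consider the pairs $(P_Q,P_{Q'})$ for which some $Y:Q\to Q'$ with $\|Y\|,\|Y^{-1}\|\leq c$ intertwines the $M_{z_j}^*$. Let $\mathcal R_c\subseteq\mathcal G^2$ be the closure of this set. We claim that $Q(G)$ and $Q(G')$ are similar whenever $(G,G')\in\mathcal R_c$.

Take $P_{Q_k}\to G$, $P_{Q_k'}\to G'$, and $Y_k:Q_k\to Q_k'$ as above. Extend $Y_k$ and $Z_k=Y_k^{-1}$ by zero. We may assume that they converge weakly to $Y$ and $Z$. Put $|g|_l^2=\langle\Delta_lg,g\rangle=\sum_{p\in\mathcal P_l}\|M_p^*g\|^2$. For $g\in Q(G)$, the intertwining relation gives
\[
|Y_kg|_l\leq c\,|P_{Q_k}g|_l\longrightarrow c\,|g|_l,
\]
and hence $|Yg|_l\leq c|g|_l$. The vectors $w_k=Y_kg-Yg$ tend weakly to $0$. Since $\Delta_l\geq I$ modulo compact operators,
\[
\limsup_k\|w_k\|\leq\limsup_k|w_k|_l\leq2c\,|g|_l .
\]
Letting $l\to\infty$, we see that $Y_kg\to Yg$ in norm. Therefore $Yg\in Q(G')$, $M_{z_j}^*Yg=YM_{z_j}^*g$, and $ZYg$ is the weak limit of $Z_kY_kg=P_{Q_k}g$, which is $g$. The same argument applies to $Z$, and the claim follows.

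The equivalence relation on $\mathcal G$ generated by the $\mathcal R_c$ is a countable union of finite compositions of compact relations, so it is $\sigma$-compact. By the claim, its restriction to the projections $P_Q$ is exactly similarity. Rosendal's theorem finishes the proof.
\end{proof}

The lower bound needs only that the weights grow along one line.

\begin{proposition}\label{prop:lower}
Let $\zeta\in\C^n\setminus\{0\}$ and $A_k=\bigl(\sum_{|\alpha|=k}a_\alpha^2|\zeta^\alpha|^2\bigr)^{1/2}$. If $A_{k+1}/A_k\to1$ and $\sup_kA_k=\infty$, then $\EK$ is Borel reducible to similarity of quotient modules of $\HK$.
\end{proposition}

\begin{proof}
The vectors $e_k=\sum_{|\alpha|=k}a_\alpha^2\overline\zeta^\alpha z^\alpha$ are orthogonal, and $\|e_k\|=A_k$. On their closed span, $M_{z_j}^*=\overline\zeta_jS$, where $Se_k=e_{k-1}$ and $Se_0=0$. Choose integers $0=N_0<N_1<\cdots$ such that, for $i\geq1$,
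\begin{gather}
\tfrac12\leq A_{N_i-j}/A_{N_i}\leq2\qquad(0\leq j\leq N_{i-1}+1),\label{eq:flat}\\
2i\,e^{3i+2}\sum_{k\leq N_{i-1}}A_k\leq2^{-i-2}A_{N_i}.\label{eq:gap}
\end{gather}
For $\bt\in\Xi$ put $\epsilon_i=e^{-i^2-t_i}$, so that $e^{-3i-2}\leq\epsilon_{i+1}/\epsilon_i\leq e^{-i-1}$. Define
\[
g=\sum_{i\geq1}\epsilon_i\frac{e_{N_i}}{A_{N_i}},\qquad
\beta_j(\bt)^2=\|S^jg\|^2=\sum_{i\geq1:\,N_i\geq j}\epsilon_i^2\,\frac{A_{N_i-j}^2}{A_{N_i}^2}.
\]
Let $Q_\bt$ be the closed span of the vectors $S^jg$. It is a quotient module. The map $\bt\mapsto Q_\bt$ is Borel, since $g$ depends continuously on $\bt$.

For $j<j'$, the inner product $\langle S^jg,S^{j'}g\rangle$ is the sum of $\epsilon_i\epsilon_{i'}A_k^2/(A_{N_i}A_{N_{i'}})$ over all $i<i'$ with $k=N_i-j=N_{i'}-j'\geq0$. For such a term, $\beta_j\geq\epsilon_iA_k/A_{N_i}$ and, by \eqref{eq:flat}, $\beta_{j'}\geq\epsilon_{i'+1}/2$. After division by $\beta_j\beta_{j'}$ the term is at most $2e^{3i'+2}A_k/A_{N_{i'}}$. By \eqref{eq:gap}, these bounds have sum at most $1/4$ over all triples $(i,i',k)$. The Gram matrix of $\{S^jg/\beta_j\}$ is therefore within $1/2$ of the identity in norm. So this sequence is a Riesz basis of $Q_\bt$, and $S|_{Q_\bt}$ is similar to the forward weighted shift with weights $\beta_{j+1}/\beta_j$.

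By the similarity criterion for weighted shifts \cite[Theorem~2]{Shi74}, $Q_\bs$ and $Q_\bt$ are similar if and only if $\beta_j(\bs)/\beta_j(\bt)$ is bounded above and away from zero. This is clearly so if $\bs\,\EK\,\bt$. The converse holds because \eqref{eq:flat} gives $\epsilon_i/2\leq\beta_j\leq3\epsilon_i$ for $j=N_{i-1}+1$.
\end{proof}

\begin{theorem}\label{thm:polydisc}
For every $n\geq2$, similarity of quotient modules of $H^2(\D^n)$ is Borel bireducible with $\EK$. In particular, it is a Borel relation, and it is not Borel reducible to the orbit relation of any Borel action of a Polish group.
\end{theorem}

\begin{proof}
In Proposition~\ref{prop:upper} take $\mathcal P_l=\{z_1^l,\dots,z_n^l\}$. Then $\Delta_lz^\alpha=\#\{j:\alpha_j\geq l\}\,z^\alpha$, and the hypotheses hold. In Proposition~\ref{prop:lower} take $\zeta=(1,\dots,1)$, so that $A_k^2=\binom{k+n-1}{k}$.
\end{proof}

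On the ball, the two propositions give a converse to the rigidity theorem for CNP kernels.

\begin{theorem}\label{thm:ball}
Let $n\geq1$ and $K(z,w)=\sum_kc_k\langle z,w\rangle^k$, where $c_0=1$, $c_k>0$, and $c_{k+1}/c_k$ tends monotonically to $1$. If $\sup_kc_k<\infty$, then similar quotient modules of $\HK$ are equal. Otherwise similarity is Borel bireducible with $\EK$.
\end{theorem}

\begin{proof}
If the ratios increase, then $(c_k)$ is bounded and $K$ is a CNP kernel by Kaluza's lemma \cite[Chapter~7]{AM02}. If they decrease and $(c_k)$ is bounded, then $\HK$ is the Drury--Arveson space with an equivalent norm. In both cases every submodule is the closure of the multipliers it contains \cite{MT00}. These multipliers form the annihilator of the quotient module, which is a similarity invariant. This is the argument of \cite[Corollary~2.4]{DGL26}.

In the remaining case $c_k$ increases to infinity, and Proposition~\ref{prop:lower} applies with $|\zeta|=1$ and $A_k^2=c_k$. Take $\mathcal P_l=\{(l!/\alpha!)^{1/2}z^\alpha:|\alpha|=l\}$. On homogeneous polynomials of degree $k$, the operator $\Delta_l$ is the scalar $c_{k-l}/c_k\leq1$ if $k\geq l$, and zero otherwise. So Proposition~\ref{prop:upper} applies too.
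\end{proof}

For example, the kernel $(1-\langle z,w\rangle)^{-s}$ gives equality for $0<s\leq1$ and the universal $K_\sigma$ relation for every $s>1$.

We return to principal submodules of $H^2(\D^n)$, $n\geq4$. We shall multiply together copies of the functions $f_t$, centered at points that tend rapidly to $\TT^n$.

Consider the boundary functions $f\chi$, $f_{-t}$, and $1/f_{-t}$, where $t=0,1,2,\dots$. Each such function $F$ is nonzero almost everywhere and satisfies $|F|^2\leq C_FD$. By the radial Fatou theorem \cite[Theorem~2.3.1]{Rud69}, we can fix $\eta\in\TT^n$ such that $F(\eta)\neq0$ and $P[|F-F(\eta)|^2](r\eta)\to0$ as $r\to1$, for all these $F$. Let $\mathcal F_i$ be the finite set of the functions $F/F(\eta)$, where $F$ is $f\chi$, $f_{-t}$, or $1/f_{-t}$ with $t\leq i$.

\begin{lemma}\label{lem:glue}
There are automorphisms $\phi_i$ of $\D^n$, $i\geq1$, with $\lambda_i:=\phi_i^{-1}(0)=r_i\zeta_i$, $0<r_i<1$, $\zeta_i\in\TT^n$, having the following properties. Here $k_i$ denotes the normalized reproducing kernel at $\lambda_i$.
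\begin{itemize}
\item[(i)] $1-r_{i+1}\leq(1-r_i)/2$, and the functions $w_i=|k_i|\,(1+|f\chi|\circ\phi_i)$ satisfy $\langle w_i,w_j\rangle\leq4^{-j}$ for $i<j$.
\item[(ii)] For each $i$, the product $v_i=\prod_{j\neq i}F_j\circ\phi_j\circ\phi_i^{-1}$ converges in $L^2(D\,dm)$, uniformly in $\bF=(F_j)\in\prod_j\mathcal F_j$. The number $d_i=\prod_{j<i}F_j(\phi_j(\zeta_i))$ is finite and nonzero, and
\[
\|v_i/d_i-1\|_{L^2(D\,dm)}\leq2^{-i}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
For $0<r<1$ and $\zeta\in\TT^n$, let $\phi=\phi_{r,\zeta}$ have coordinates $\eta_l(r-\overline\zeta_lz_l)/(1-r\overline\zeta_lz_l)$. Then $\phi(0)=r\eta$ and $\phi(r\zeta)=0$. For $F\in\bigcup_j\mathcal F_j$ and $0\leq G\in L^1$, Fubini's theorem gives
\begin{equation}\label{eq:new}
\iint|F\circ\phi_{r,\zeta}-1|^2G\,dm\,dm(\zeta)=\|G\|_1\,P[|F-1|^2](r\eta)\longrightarrow0
\end{equation}
as $r\to1$. Next, $\phi_{r,\zeta}^{-1}(w)$ is the coordinatewise product of $\zeta$ with a point that does not depend on $\zeta$ and tends to $(1,\dots,1)$ for almost every $w\in\TT^n$. For $U\in L^2$, continuity of translations and dominated convergence therefore give
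\begin{equation}\label{eq:old}
\iint|U\circ\phi_{r,\zeta}^{-1}-U(\zeta)|^2D\,dm\,dm(\zeta)\longrightarrow0 .
\end{equation}
Given finitely many $F,G,U$, there is thus a sequence $r\to1$ along which all the inner integrals in \eqref{eq:new} and \eqref{eq:old} tend to $0$ for almost every $\zeta$.

Let $v_i^{(k)}$ be the partial product of $v_i$ over $j\leq k$. Suppose that $\phi_1,\dots,\phi_{k-1}$ have been chosen so that, for all $\bF$, we have $U=\prod_{j<k}F_j\circ\phi_j\in L^2$ and $v_i^{(k-1)}\in L^2(D\,dm)$ for $i<k$. Apply the preceding remark to these $U$, to $F\in\mathcal F_k$, and to $G=|v_i^{(k-1)}/d_i|^2D$. Fix a good point $\zeta_k$ at which all the $U$ are finite and nonzero. If $r_k$ is far enough along the sequence, then for all $\bF$ and $i<k$,
\[
\|v_k^{(k)}/d_k-1\|_{L^2(D\,dm)}\leq2^{-k-1},\qquad\|(v_i^{(k)}-v_i^{(k-1)})/d_i\|_{L^2(D\,dm)}\leq2^{-k-1}.
\]
The new product $\prod_{j\leq k}F_j\circ\phi_j=(v_k^{(k)}F_k)\circ\phi_k$ lies in $L^2$, so the induction continues. Summing the estimates proves (ii).

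Finally, $w_k^2\,m$ is the image of $(1+|f\chi|)^2m$ under $\phi_k^{-1}$. It has constant mass and concentrates at $\zeta_k$ as $r_k\to1$. So $w_k$ tends weakly to $0$ in $L^2$, and (i) can be arranged at the same time.
\end{proof}

\begin{theorem}\label{thm:full}
Let $n\geq4$. There is a continuous map $\bt\mapsto g_\bt$ from $\Xi$ to the zero-free functions in $H^2(\D^n)$ such that
\[
[g_\bs]^\perp\text{ is similar to }[g_\bt]^\perp\quad\Longleftrightarrow\quad\sup_i|s_i-t_i|<\infty .
\]
Consequently, similarity of arbitrary quotient modules of $H^2(\D^n)$ is Borel reducible to similarity of quotients by principal submodules with zero-free generators.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:glue}, the product
\[
\Pi(\bF)=\prod_jF_j\circ\phi_j=(v_iF_i)\circ\phi_i
\]
converges in $L^2$ and depends continuously on $\bF$. If no $F_j$ is one of the reciprocals, then $v_i$ and $\Pi(\bF)$ lie in $H^2$. Let $g_\bt=\Pi(\bF)$, where $F_j$ is the normalization of $f_{-t_j}$, and put $M_\bt=[g_\bt]$. Since $g_\bt(\lambda_1)\neq0$, Hurwitz's theorem shows that $g_\bt$ is zero-free. The unitary operator $U_iF=k_i\cdot(F\circ\phi_i)$ maps $[F]$ onto $[F\circ\phi_i]$.

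\emph{Necessity.} For a proper submodule $M$ and a unit vector $g\in M^\perp$,
\[
1-|g(0)|^2\leq\sum_l\|M_{z_l}^*g\|^2\leq n(1-|g(0)|^2),
\]
and the infimum of the left side is $\|P_M1\|^2$. Conjugating by $U_i$, we see that $\|P_Mk_i\|^2$ is within a factor $n$ of $\inf_g\sum_l\|M_{\phi_{i,l}}^*g\|^2$, where $\phi_{i,l}$ are the coordinates of $\phi_i$. Hence, if $M^\perp$ and $N^\perp$ are similar, then $\|P_Mk_i\|$ and $\|P_Nk_i\|$ are comparable uniformly in $i$. It suffices to prove that
\begin{equation}\label{eq:inv}
C^{-1}e^{-t_i}\leq\|P_{M_\bt}k_i\|\leq Ce^{-t_i}
\end{equation}
with $C$ independent of $i$ and $\bt$.

Write $t=t_i$ and $v=v_i/d_i$. By Lemma~\ref{lem:glue}(ii), applied also to the reciprocals, $v$ and $1/v$ are uniformly bounded in $L^2(D\,dm)$, and $|v(0)-1|\leq1/2$. The number $\|P_{M_\bt}k_i\|$ is the norm of evaluation at $0$ on $U_i^{-1}M_\bt=[vf_{-t}]$. For $F=pvf_{-t}$, Proposition~\ref{prop:main}(ii) gives
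\[
F(0)=e^{-t}v(0)f(0)\int F\,\frac{\gamma}{vf}\,dm ,
\]
and $|\gamma/(vf)|^2\leq D/|v|^2$. This proves the upper bound in \eqref{eq:inv}. By Proposition~\ref{prop:main}(iv), the function $vf\bigl(1+(e^{-t}-1)\chi\bigr)$ belongs to $[vf_{-t}]$. Its norm is at most $C$, and its value at $0$ is $e^{-t}v(0)f(0)$. This proves the lower bound.

\emph{Sufficiency.} Put $\psi_i=\chi\circ\phi_i$. Let $b_i$ be the Blaschke product in $z_1$ whose zeros are the first coordinates of the $\lambda_j$, $j\neq i$. By Lemma~\ref{lem:glue}(i) these coordinates form an exponential sequence, so $\inf_i|b_i(\lambda_i)|>0$. With $v=v_i/d_i$ computed for $\bt=\mathbf0$, set
\[
\varphi_i=\frac{b_i}{b_i(\lambda_i)}\,U_i\Bigl(\frac{vf\chi}{v(0)f(0)}\Bigr).
\]
This is a constant multiple of $b_ik_ig_{\mathbf0}\psi_i$, and $\langle\varphi_i,k_j\rangle=\delta_{ij}$. We have $|k_i|\leq w_i$, and $\varphi_i$ is the sum of a function bounded by $Cw_i$ and a function of norm at most $C2^{-i}$. The Gram matrix of $\{w_i\}$ is bounded, so $\{k_i\}$ and $\{\varphi_i\}$ are Bessel sequences. For each bounded real sequence $\tau$ we thus get a bounded operator
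\[
X_\tau F=F+\sum_i(e^{\tau_i}-1)\langle F,k_i\rangle\varphi_i ,
\]
and $X_\tau X_{\tau'}=X_{\tau+\tau'}$.

Fix $\bt$ and $i$, and let $g=g_\bt e^{t_i\psi_i}$. We claim that $\varphi_i\in[g\psi_i]$. Up to a constant, $g\psi_i$ is the product $\Pi(\bF)$ in which $F_i$ comes from $f\chi$ and $F_j$ comes from $f_{-t_j}$ for $j\neq i$. If we replace one $t_j$, $j\neq i$, by $0$ and multiply by the $j$th Blaschke factor, then we stay in the submodule generated by the previous product. This is Proposition~\ref{prop:main}(iii) with $u=v_j$, composed with $\phi_j$. Doing so for all $j\leq k$, $j\neq i$, and letting $k\to\infty$, we obtain $b_ig_{\mathbf0}\psi_i\in[g\psi_i]$ from the continuity of $\Pi$. The claim follows.

By Proposition~\ref{prop:main}(iii) with $u=v_i$, we have $pg\psi_i\in M_\bt$ for every polynomial $p$ that vanishes at $\lambda_i$. Since $g(\lambda_i)\neq0$ and $\psi_i(\lambda_i)=1$, every element of $[g\psi_i]$ that vanishes at $\lambda_i$ lies in $M_\bt$. In particular,
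\begin{equation}\label{eq:cong}
(z_l-\lambda_{i,l})\varphi_i\in M_\bt\quad(1\leq l\leq n),\qquad\langle g,k_i\rangle\varphi_i-g\psi_i\in M_\bt .
\end{equation}
The first relation shows that $X_\tau M_{z_l}-M_{z_l}X_\tau$ has range in $M_\bt$ for all $\tau$ and $\bt$. So $X_\tau g_\bs\in M_\bt$ implies $X_\tau M_\bs\subseteq M_\bt$.

Suppose that $\bs$ differs from $\bt$ only in the $i$th place. Then $g_\bs$ is a multiple of $ge^{-s_i\psi_i}$. By \eqref{eq:cong}, modulo $M_\bt$,
\[
X_{\bs-\bt}(ge^{-s_i\psi_i})\equiv g\bigl(e^{-s_i\psi_i}+(e^{-t_i}-e^{-s_i})\psi_i\bigr)=g_\bt\Psi(\psi_i),
\]
where $\Psi\in\mathcal E$ and $\Psi(0)=\Psi(1)=1$. By Proposition~\ref{prop:main}(iv), $X_{\bs-\bt}M_\bs\subseteq M_\bt$. By composition, the same holds when $\bs$ and $\bt$ differ in finitely many places.

Finally, let $\bs-\bt$ be bounded, and put $\bs^k=(s_1,\dots,s_k,t_{k+1},t_{k+2},\dots)$. Then $X_{\bs^k-\bt}\to X_{\bs-\bt}$ strongly and $g_{\bs^k}\to g_\bs$ in norm. Hence $X_{\bs-\bt}g_\bs\in M_\bt$. By symmetry, the invertible operator $X_{\bs-\bt}$ maps $M_\bs$ onto $M_\bt$, and it induces a module isomorphism of the quotients.

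The last assertion follows from Theorem~\ref{thm:polydisc}, since $\bt\mapsto[g_\bt]^\perp$ is Borel.
\end{proof}

\section{Similarity of weighted frames}

For a weighted frame vector $\xi$, let $\Theta_\xi^*:\HK\to\mathcal K$ be the synthesis operator, defined by $\Theta_\xi^*p=p(\bT)\xi$. It is a surjective module map, and its kernel is the submodule of linear relations among the vectors of the frame. Conversely, every surjective module map $A:\HK\to\mathcal K$ is the synthesis operator of the weighted frame vector $A1$. Two weighted frame vectors are similar exactly when they have the same relations. For these facts see \cite[Theorem~3.3 and Proposition~3.5]{DGL26}.

\begin{corollary}
Let $K$ be the Hardy kernel of $\D^n$ with $n\geq2$, or a kernel as in Theorem~\ref{thm:ball} with unbounded coefficients. On a fixed infinite-dimensional separable Hilbert space, consider the pairs $(\bT,\xi)$ in which $\xi$ is a weighted frame vector for $\bT$. The relation ``$\bT$ is similar to $\bT'$'' on these pairs is Borel bireducible with $\EK$.
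\end{corollary}

\begin{proof}
The tuple $\bT$ is similar to the quotient module $\Ran\Theta_\xi$, whose projection $\Theta_\xi(\Theta_\xi^*\Theta_\xi)^{-1}\Theta_\xi^*$ is a Borel function of $(\bT,\xi)$. In the other direction, the modules $Q_\bt$ of Proposition~\ref{prop:lower} are infinite-dimensional and have the weighted frame vectors $P_{Q_\bt}1$. The Gram--Schmidt process identifies them with the fixed space in a Borel way. Now apply Theorems~\ref{thm:polydisc} and \ref{thm:ball}.
\end{proof}

For a single operator and $a_k=1$, any two frame vectors are similar \cite{CHP20}, and by Beurling's theorem their relations are generated by one function. In four or more variables, the second property does not imply the first.

\begin{theorem}
For every $n\geq4$ there is a commuting $n$-tuple with pairwise non-similar frame vectors $\xi_t$, $t\in\mathbb R$, such that the relations of each $\xi_t$ are generated by a single zero-free function. The frame of $\xi_0$ is Parseval, and the optimal frame bounds of $\xi_t$ tend to $1$ as $t\to0$.
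\end{theorem}

\begin{proof}
Take the compressed coordinate multipliers on $\mathcal K=[f_0]^\perp$, and let $A_t=P_{\mathcal K}X_{0,t}$, with $X_{0,t}$ as in \eqref{eq:X}. By the proof of Theorem~\ref{thm:principal}, $A_t$ is a surjective module map with kernel $[f_t]$. These kernels are distinct, so the frame vectors $\xi_t=A_t1$ are pairwise non-similar. The map $A_0=P_{\mathcal K}$ is a coisometry. By \eqref{eq:dom}, $f_t\to f_0$ in $H^2$ as $t\to0$, and hence $\|A_t-A_0\|\to0$.
\end{proof}

\end{document}
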